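\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gQ}{\mathfrak Q}
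\newcommand{\gD}{\mathfrak D}

\begin{document}

\title[The Manin obstruction on twisted curves]{The Manin obstruction on
twisted Shimura curves and on quadratic twists of other curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus at least $2$ over a number field, with an
involution that has fixed points, none of them rational. We prove that
$100\%$ of the everywhere locally soluble quadratic twists of $X$ are
counter-examples to the Hasse principle explained by the Manin
obstruction. The result is unconditional, and only one explicit family of
hyperelliptic curves is excluded. It applies to the twists of the Shimura
curve $X_D$ by the main Atkin--Lehner involution for every $D>546$.
\end{abstract}

\maketitle

\section*{{\bfseries Introduction}}

Scharaschkin \cite{Sch} and Skorobogatov \cite{S} asked whether every
failure of the Hasse principle on a smooth projective curve over a number
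field is due to the Manin obstruction. A positive answer is expected
\cite{Po}, \cite{St}. It is known when the Jacobian has a non-zero
quotient with finite Mordell--Weil and Tate--Shafarevich groups, and, if
the Tate--Shafarevich group is finite, when there is no rational divisor
class of degree $1$. In the statistical direction, Bhargava \cite{Bh}
showed that a positive proportion of the hyperelliptic curves of genus $g$
over $\Q$ have a Manin obstruction, and that this proportion tends to $1$
as $g$ grows.

Twisting a curve by an involution is a rich source of counter-examples.
Rotger, Skorobogatov and Yafaev \cite{RSY} found a twisted Shimura curve
over $\Q$ which violates the Hasse principle, and left open whether the
Manin obstruction explains their examples. Their involution has no fixed
points, so that only finitely many twists are everywhere locally soluble.
The main Atkin--Lehner involution $\om_D$ of the Shimura curve $X_D$ does
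have fixed points, which puts it outside the scope of their descent. For
such involutions one can get infinitely many counter-examples, see Clark
\cite{Cl} and Ozman \cite{Oz} for modular curves, and Clark and Stankewicz
\cite{CS} for $X_D$. In these infinite families the absence of rational
points comes from Faltings' theorem for the quotient curve, which gives no
information on the Manin obstruction; the problem of explaining such
examples is raised in the introduction to \cite{CS}. For hyperelliptic
involutions Clark and Watson \cite{CW} use, in place of Faltings' theorem,
a consequence of the $abc$ conjecture due to Granville \cite{Gr}.

We show that the Manin obstruction explains almost all counter-examples of
this kind. Let $X$ be a curve over a number field $k$ with an involution
$\om$. Put $Y=X/\om$, and let $B\subset Y$ be the branch locus, which is
isomorphic to the scheme of fixed points of $\om$. For
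$d\in k^*/k^{*2}$ let ${}^dX$ be the twist of $X$ by $k(\sqrt d)$ with
respect to $\om$, and let $H(d)$ be the product of the norms of the primes
at which $d$ has odd valuation. Define
\begin{align*}
N_{\loc}(T)&=\big|\{d\ :\ H(d)\le T,\ {}^dX(\A_k)\ne\emptyset\}\big|,\\
N_{\Br}(T)&=\big|\{d\ :\ H(d)\le T,\ {}^dX(\A_k)^{\Br}\ne\emptyset\}\big|.
\end{align*}
If $B$ is empty, then $N_{\loc}(T)$ is bounded. If $B$ has a $k$-point,
then so does every twist. So there is a counting problem only when
$B\ne\emptyset$ and $B(k)=\emptyset$. Let $\alpha>0$ be the density of the
primes $v$ for which $B(k_v)\ne\emptyset$.

Call $(X,\om)$ {\em exceptional} if $Y$ has genus $0$ and $B$ has a point
of degree $2$ whose residue field embeds into the residue field of every
point of $B$. In particular, an involution of a non-hyperelliptic curve is
never exceptional.

\begin{main}
Let $X$ be a curve of genus at least $2$ over a number field $k$, and let
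$\om$ be an involution with $B\ne\emptyset$ and $B(k)=\emptyset$. Assume
that $(X,\om)$ is not exceptional, and that at least one twist is
everywhere locally soluble. Then there is $\gamma>0$ such that, as
$T\to\infty$,
$$
N_{\loc}(T)\asymp\frac{T}{(\log T)^{1-\alpha}},\qquad
N_{\Br}(T)\ll\frac{T}{(\log T)^{1-\alpha+\gamma}}.
$$
Thus $100\%$ of the everywhere locally soluble twists are counter-examples
to the Hasse principle explained by the Manin obstruction.
\end{main}

No assumption is made on Mordell--Weil ranks or Tate--Shafarevich groups,
and Faltings' theorem is not used. The theorem does not settle the
question of Scharaschkin and Skorobogatov in full, even for twists. It
leaves out a set of relative density zero in each family, as well as the
exceptional families.

The proof rests on the fact that at a prime dividing $d$ all local points
of ${}^dX$ reduce to fixed points of $\om$. A typical $d$ has many prime
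factors, and these conditions are then incompatible with reciprocity. In
Section \ref{local} we count the locally soluble twists. In Section
\ref{positive} we treat quotients of positive genus, by combining a
finite-level form of a theorem of Stoll with a compactness argument. This
part works for any finite group of automorphisms (Theorem
\ref{anygroup}). In Section \ref{zero} we treat quotients of genus zero by
two-cover descent and an upper bound sieve. Section \ref{shimura} contains
the applications to Shimura curves and modular curves.

\section{{\bfseries Preliminaries}}\label{prel}

All curves are smooth, projective and geometrically integral. We write
$\N$ for the absolute norm of an ideal, and $\cO_S$ for the ring of
$S$-integers of $k$. Implied constants may depend on the fields, curves
and finite sets of places under consideration, but not on $T$.

A set of primes of $k$ is {\em Frobenian} if, up to finitely many primes,
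it is defined by a union of conjugacy classes in a finite Galois group
$\Gal(L/k)$. If $\rho$ is a class function on this group with average
$\ov\rho$, then Chebotarev's theorem gives
\begin{equation}\label{mertens}
\sum_{\N\gp\le x}\frac{\rho(\Fr_\gp)}{\N\gp}=\ov\rho\,\log\log x+O(1),
\qquad x\ge2,
\end{equation}
where the ramified primes are omitted.

\begin{lemma}\label{count}
For a set $P$ of primes of $k$ let $\Psi_P(T)$ be the number of square
free products of primes of $P$ of norm at most $T$.

$(i)$ Uniformly in $P$ we have
$$
\Psi_P(T)\ll\frac{T}{\log T}
\exp\Big(\sum_{\gp\in P,\ \N\gp\le T}\frac1{\N\gp}\Big).
$$

$(ii)$ If $P$ is Frobenian of density $a>0$, then
$\Psi_P(T)\asymp T(\log T)^{a-1}$.
\end{lemma}

\noindent{\em Proof.} The number of such ideals of given norm is a
non-negative multiplicative function, bounded by $2^{[k:\Q]}$ at prime
powers. Part $(i)$ is the standard upper bound for such functions
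(\cite{HT}, Thm.~01). Part $(ii)$ follows from Wirsing's mean value
theorem \cite{Wi}, Chebotarev's theorem and (\ref{mertens}). $\Box$
\medskip

We shall use the Brun--Titchmarsh theorem for ray classes \cite{HL} in the
following form. For a number field $K$ there is $\kappa\in(0,1]$ such
that, if $Q>1$ and $\N\gm\le Q^\kappa$, then every ray class modulo $\gm$
contains $O(Q/(h_\gm\log Q))$ primes of norm at most $Q$. Here $h_\gm$ is
the order of the ray class group, and the constant depends only on $K$.

\begin{lemma}\label{bt}
Let $R$ be a ring of $S$-integers of $K$ which is a principal ideal
domain, and let $\gm$ be an ideal prime to $S$. Let $U\subset(R/\gm)^*$ be
a subgroup of index $2^t$ which contains the squares. If $Q>1$ and
$\N\gm\le Q^\kappa$, then the number of primes of $R$ of norm at most $Q$
having a generator in a given coset of $U$ is $O(2^{-t}Q/\log Q)$. The
constant depends only on $R$.
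\end{lemma}

\noindent{\em Proof.} Send an ideal $\mathfrak b$ prime to $\gm$ to a
generator of $\mathfrak bR$. This defines a surjective homomorphism from
the ray class group modulo $\gm$ onto $(R/\gm)^*/UR^*$, a group of order
at least $2^t/|R^*/R^{*2}|$. The primes in question lie in one fibre. Now
sum the Brun--Titchmarsh bound over this fibre. $\Box$
\medskip

Let $J$ be an abelian variety over a number field $L$, with full Tate
module $\cT=\prod_\ell\cT_\ell$. The group
$$
\widehat{\Sel}(J)=\varprojlim\Sel_m(J/L)\subset H^1(L,\cT)
$$
is compact, since each $\Sel_m(J/L)$ is finite. It contains $J(L)$. For
each finite place $w$ there is a continuous localization map
$\xi\mapsto\xi_w$ from this group to $\varprojlim J(L_w)/m=J(L_w)$. The
following consequence of Poitou--Tate duality does not require the
finiteness of the Tate--Shafarevich group (see \cite{St}, Sect.~6 and 7).

\begin{lemma}\label{selmer}
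Let $Y$ be a curve of positive genus over $L$ with Jacobian $J$, and let
$b_0\in Y(L)$. If $(y_w)\in Y(\A_L)^{\Br}$, then there is
$\xi\in\widehat{\Sel}(J)$ such that $\xi_w=[y_w-b_0]$ for all finite $w$.
\end{lemma}

\section{{\bfseries Local points}}\label{local}

Let $(X,\om)$ be as in the Main Theorem, and let $g$ be the genus of $X$.
Fix $d_0$ such that ${}^{d_0}X(\A_k)\ne\emptyset$. Choose a finite set of
places $S$ which contains the archimedean places, the primes over $2$, the
primes of norm at most $4g^2$, and the primes at which $d_0$ has odd
valuation. We take $S$ so large that $\cO_S$ is a principal ideal domain,
and that $X\to Y$ extends to a double covering
$\mathcal X\to\mathcal Y$ of smooth projective curves over $\cO_S$ whose
branch locus $\cB$ is finite and \'etale over $\cO_S$.

Let $\Sigma$ be the set of primes $v\notin S$ with $B(k_v)\ne\emptyset$.
It is Frobenian of density $\alpha$. Let $\mathfrak r(d)$ be the product
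of the primes outside $S$ at which $d$ has odd valuation. This ideal
determines $d$ up to the finite group $\cO_S^*/\cO_S^{*2}$.

\begin{lemma}\label{points}
Let $v\notin S$.

$(i)$ If $v(d)$ is even, then ${}^dX(k_v)\ne\emptyset$.

$(ii)$ If $v(d)$ is odd, then the image in $Y$ of any $k_v$-point of
${}^dX$ reduces to a point of $\cB$. In this case
${}^dX(k_v)\ne\emptyset$ if and only if $v\in\Sigma$.
\end{lemma}

\noindent{\em Proof.} In case $(i)$ the twist has good reduction, so
Weil's bound and Hensel's lemma apply. If $y\in Y(k_v)$ does not reduce to
$\cB$, then the fibre of $X$ over $y$ is given by the square root of a
unit. Hence $y$ lifts to ${}^dX$ only when $v(d)$ is even. Finally, a
point of $\cB(\F_v)$ lifts to $B(k_v)$, and a point of $B(k_v)$ lifts to
every twist. $\Box$

\begin{proposition}\label{els}
We have $N_{\loc}(T)\asymp T(\log T)^{\alpha-1}$.
\end{proposition}

\noindent{\em Proof.} If ${}^dX$ is everywhere locally soluble, then
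$\mathfrak r(d)$ is a product of primes of $\Sigma$. Lemma \ref{count}
gives the upper bound.

For each square free product $\mathfrak e$ of primes of $\Sigma$ choose a
generator $e$ of $\mathfrak e\cO_S$, and consider its class in the finite
group $\prod_{v\in S}k_v^*/k_v^{*2}$. In each class that occurs fix one of
these generators, and write $e'$ for the one in the class of $e$. Put
$d=d_0ee'$. At the places of $S$ the curves ${}^dX$ and ${}^{d_0}X$ are
isomorphic, and elsewhere ${}^dX$ has local points by Lemma \ref{points}.
There are only finitely many $e'$, so $H(d)\ll\N\mathfrak e$ and each $d$
arises a bounded number of times. The lower bound now follows from Lemma
\ref{count} $(ii)$. $\Box$

\section{{\bfseries The Manin obstruction: quotients of positive genus}}
\label{positive}

Stoll proved that an element of $\widehat{\Sel}(J)$ which lies in a finite
subscheme of $J$ at a set of places of density $1$ is a rational point of
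that subscheme (\cite{St}, Sect.~3). We need a version which is visible at
a finite level. As in Stoll's proof, the main tool is the existence of
homotheties in the image of Galois.

\begin{lemma}\label{detect}
Let $J$ be an abelian variety over $L$, and let $\xi_1,\ldots,\xi_s$ be
continuous cocycles with non-zero classes in $H^1(L,\cT)$. There exist
$\sigma\in\Gal(\ov L/L)$ and $m\ge1$ such that, for every $i$, the image
of $\xi_i(\sigma)$ in $J[m]$ does not belong to $(\sigma-1)J[m]$.
\end{lemma}

\noindent{\em Proof.} Choose a finite product $\cT'$ of the $\cT_\ell$
such that all the classes remain non-zero in $H^1(L,\cT')$, and project
the cocycles to $\cT'$. By Bogomolov's theorem \cite{Bo}, the image of
Galois in $\mathrm{Aut}(\cT_\ell)$ contains an open subgroup of the
scalars. Over a finite extension of $L$ each of the finitely many images
concerned is a pro-$\ell$ group, and then the joint image is their
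product. So there is an element $\tau$ which acts on each factor of $\cT'$
as a scalar of infinite order.

Let $\Gamma$ be the kernel of the Galois action on $\cT'$. The
restrictions $\xi_i|_\Gamma$ are continuous homomorphisms to a torsion
free group. Each non-zero one has a kernel of infinite index, hence of
Haar measure zero. Thus there is $\nu\in\Gamma$ with $\xi_i(\nu)\ne0$
whenever $\xi_i|_\Gamma\ne0$. Choose $m_0$ so that none of these non-zero
values lies in $m_0\cT'$. Next choose $e\ge1$ so that $\tau^e$ acts
trivially on $\cT'/m_0$ and $\xi_i(\tau^e)\in m_0\cT'$ for all $i$. Put
$\sigma=\nu\tau^e$. We claim that $\xi_i(\sigma)\notin(\sigma-1)\cT'$ for
every $i$.

If $\xi_i|_\Gamma\ne0$, then $\xi_i(\sigma)=\xi_i(\nu)+\xi_i(\tau^e)$ is
not in $m_0\cT'$, which contains $(\sigma-1)\cT'$.

If $\xi_i|_\Gamma=0$, then $\xi_i$ factors through the image of Galois, in
which $\sigma$ is central. Suppose that the claim fails. After a change by
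a coboundary we have $\xi_i(\sigma)=0$. For any Galois element $h$ the
equality $\xi_i(\sigma h)=\xi_i(h\sigma)$ then reads
$(\sigma-1)\xi_i(h)=0$. Since $\sigma-1$ is injective on $\cT'$, we get
$\xi_i=0$, a contradiction.

The subgroup $(\sigma-1)\cT'$ is closed, so the claim remains true modulo
a suitable $m$. $\Box$

\begin{proposition}\label{avoid}
Let $Y$ be a curve of positive genus over $k$, and let $B\subset Y$ be a
non-empty reduced finite subscheme with $B(k)=\emptyset$. Fix smooth
proper models $\cB\subset\mathcal Y$ over $\cO_S$. Let $L/k$ be a finite
Galois extension over which all geometric points of $B$ are defined.

There are finitely many Frobenian sets $P_1,\ldots,P_s$ of positive
density, consisting of primes outside $S$ which split completely in $L$,
with the following property. For every $(y_v)\in Y(\A_k)^{\Br}$ there is
an index $i$ such that $y_v$ does not reduce to $\cB$ for any $v\in P_i$.
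\end{proposition}

\noindent{\em Proof.} Fix $b_0\in B(L)$, and embed $Y_L$ into its Jacobian
$J$ by $y\mapsto[y-b_0]$. Define
$$
\Xi=\{\xi\in\widehat{\Sel}(J)\ :\ \xi_w\in Y(k_v)
\text{ for all primes $v$ of $k$ and all }w\mid v\}.
$$
Each $Y(k_v)$ is closed in $J(L_w)$, so $\Xi$ is compact. The image in
$Y(\A_L)$ of a point $(y_v)\in Y(\A_k)^{\Br}$ is orthogonal to $\Br(Y_L)$,
because local invariants are compatible with corestriction. By Lemma
\ref{selmer} there is $\xi\in\Xi$ with $\xi_w=y_v$ for all finite
$w\mid v$.

No point $b\in B(L)$ belongs to $\Xi$. Indeed, such a point would be fixed
by all decomposition groups in $\Gal(L/k)$, and so would be a $k$-point.

Take $\xi\in\Xi$. The finitely many classes $\xi-b$, for $b\in B(L)$, are
non-zero. Let $\sigma$ and $m$ be given by Lemma \ref{detect} for these
classes. Choose a finite Galois extension $E/k$ which contains $L(J[m])$
and kills all elements of $\Sel_m(J/L)$. Let $P_\xi$ be the set of primes
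$v\notin S$, prime to $m$ and unramified in $E$, whose Frobenius class in
$\Gal(E/k)$ contains the image of $\sigma$. This is a Frobenian set of
positive density, and its elements split completely in $L$.

Let $U_\xi$ be the set of elements of $\Xi$ with the same image as $\xi$
in $\Sel_m(J/L)$. It is an open neighbourhood of $\xi$ in $\Xi$. Let
$\xi'\in U_\xi$ and $v\in P_\xi$. Choose a prime of $E$ over $v$ with
Frobenius $\sigma$, and let $w$ be the prime of $L$ below it. For each
$b\in B(L)$ the class of $\xi'-b$ in $H^1(L_w,J[m])$ is non-zero, since
its value at $\sigma$ is not in $(\sigma-1)J[m]$. In other words,
$\xi'_w-b\notin mJ(L_w)$. The kernel of reduction in $J(L_w)$ is
$m$-divisible. Hence $\xi'_w$ and $b$ have different reductions. This
holds for every $b$, so $\xi'_w$ does not reduce to $\cB$.

Finitely many of the sets $U_\xi$ cover $\Xi$, and the corresponding sets
$P_\xi$ have the required property. $\Box$

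\begin{theorem}\label{anygroup}
Let $G$ be a finite group of automorphisms of a curve $X$ over $k$.
Assume that $Y=X/G$ has positive genus, and that the branch locus
$B\subset Y$ is non-empty and has no $k$-point. Let $L/k$ be any finite
extension.

There are finitely many Frobenian sets $P_1,\ldots,P_s$ of positive
density, consisting of primes split completely in $L$, with the following
property. If a homomorphism $\chi:\Gal(\ov k/k)\to G$ is ramified at some
prime of each $P_i$, then the twist ${}^\chi X$ satisfies
${}^\chi X(\A_k)^{\Br}=\emptyset$.
\end{theorem}

\noindent{\em Proof.} Enlarge $L$ so that it is Galois and splits $B$.
Take $S$ so large that $X\to Y$ extends to a $G$-torsor over
$\mathcal Y\setminus\cB$, and take the sets $P_i$ of Proposition
\ref{avoid}. A point of ${}^\chi X(\A_k)^{\Br}$ maps to a point
$(y_v)\in Y(\A_k)^{\Br}$. For some $i$ and all $v\in P_i$, the point $y_v$
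is an $\cO_v$-point of $\mathcal Y\setminus\cB$. The fibre of $X$ over
$y_v$ is then an unramified $G$-torsor. Since $y_v$ lifts to ${}^\chi X$,
this torsor is the one defined by $\chi$ over $k_v$. So $\chi$ is
unramified at all primes of $P_i$. $\Box$
\medskip

\noindent{\em Proof of the Main Theorem when $Y$ has positive genus.}
Apply Theorem \ref{anygroup} to the group generated by $\om$, with $L$ the
splitting field of $B$. Up to finitely many primes, each $P_i$ is
contained in $\Sigma$. Choose $\gamma>0$ smaller than the density of every
$P_i$. If ${}^dX(\A_k)^{\Br}\ne\emptyset$, then for some $i$ all prime
factors of $\mathfrak r(d)$ are in $\Sigma\setminus P_i$. Lemma
\ref{count} $(i)$ and (\ref{mertens}) give
$N_{\Br}(T)\ll T(\log T)^{\alpha-\gamma-1}$. The estimate for
$N_{\loc}(T)$ is Proposition \ref{els}. $\Box$

\section{{\bfseries The Manin obstruction: quotients of genus zero}}
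\label{zero}

Now let $Y$ have genus $0$. It has an adelic point, so
$Y\simeq\mathbb P^1_k$. Write $B=\mathrm{Spec}(A)$, where
$A=k[\theta]=K_1\times\ldots\times K_r$ and the $K_i$ are fields. Put
$n_i=[K_i:k]\ge2$ and $n=\sum n_i=2g+2\ge6$. The twist ${}^dX$ has the
weighted homogeneous equation
$$
du^2=c_0\,N_{A/k}(x-\theta z),\qquad c_0\in k^*.
$$
Enlarge $S$ so that $\theta$ is $S$-integral, $c_0$ and the discriminant
of $\theta$ are $S$-units, and the ring of $S$-integers $R_i$ of each
$K_i$ is a principal ideal domain.

By a prime of $A$ we mean a prime of one of the $R_i$. Its degree is its
residue degree over $k$. The primes of $A$ over $\gp\notin S$ correspond
to the irreducible factors of the characteristic polynomial of $\theta$
modulo $\gp$, and also to the cycles of $\Fr_\gp$ on $B(\ov k)$. For a
prime $\gP$ of degree $1$ over $\gp$ let $\theta(\gP)\in\F_\gp$ be the
residue of $\theta$.

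Let $\gD=(\gD_1,\ldots,\gD_r)$, where $\gD_i$ is a square free ideal of
$R_i$, and put $\N\gD=\prod\N\gD_i$. Call $\gD$ {\em admissible} if the
following two conditions hold.

\begin{enumerate}
\item[(a)] The primes dividing $\gD$ have degree $1$, and lie over
pairwise distinct primes of $k$.

\item[(b)] There is a generator $\delta=(\delta_1,\ldots,\delta_r)$ of
$\gD$ with the following property. For each $\gP\mid\gD$ there is a sign
$s_\gP=\pm1$ such that
\begin{equation}\label{symbols}
\Big(\frac{\delta}{\gQ}\Big)=s_\gP^{\deg\gQ}
\Big(\frac{\theta(\gP)-\theta}{\gQ}\Big)
\end{equation}
for all primes $\gQ\ne\gP$ of $A$ over the same prime of $k$ as $\gP$.
\end{enumerate}

The next lemma is a form of the two-cover descent of Bruin and Stoll
\cite{BS}. The Brauer classes in its proof are those of Creutz and Viray
\cite{CV}.

\begin{lemma}\label{descent}
If ${}^dX(\A_k)^{\Br}\ne\emptyset$, then $\mathfrak r(d)=N_{A/k}(\gD)$ for
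an admissible $\gD$.
\end{lemma}

\noindent{\em Proof.} Take an adelic point orthogonal to $\Br({}^dX)[2]$.
Over each $k_v$ the $2$-torsion of the Brauer group of the curve is
finite, and evaluation is locally constant. So we may assume that every
local component $(x_v,z_v,u_v)$ has $z_vu_v\ne0$. For $v\notin S$ scale
$(x_v,z_v)$ to be a primitive vector of $\cO_v^2$.

Suppose that a prime $\gP$ over $v\notin S$ divides $x_v-\theta z_v$. Then
$z_v$ is a unit and $\theta\equiv x_v/z_v\bmod\gP$. So $\gP$ has degree
$1$, and it is the only such prime over $v$. It follows from the equation
of ${}^dX$ that $x_v-\theta z_v$ has odd valuation at exactly one prime
over $v$ if $v(d)$ is odd, and at none otherwise. In particular, there is
an id\`ele $\varepsilon$ of $A$ whose component at each $v$ equals
$x_v-\theta z_v$ up to a square.

Let $a\in A^*$ have square norm. Consider the corestriction from $A$ to
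$k$ of the quaternion algebra $(a,x/z-\theta)$ over the function field of
${}^dX$. The zeros of $x/z-\theta$ are double, and the residue at $z=0$ is
the class of $N_{A/k}(a)$, which is trivial. So we have an element of
$\Br({}^dX)[2]$. The Hilbert symbols of $a$ and $z_v$ at the places over
$v$ have product $(N_{A/k}(a),z_v)_v=1$. Orthogonality therefore gives
\begin{equation}\label{hilbert}
\prod_w(a,\varepsilon_w)_w=1,
\end{equation}
where $w$ ranges over the places of all the $K_i$.

Write $C_A$ and $C_k$ for the id\`ele class groups. By class field theory,
the compact group $C_A/C_A^2$ is dual to $A^*/A^{*2}$ under the Hilbert
symbol. The annihilator of the image of the compact group $C_k/C_k^2$
consists of the elements of square norm. By (\ref{hilbert}) the class of
$\varepsilon$ lies in this image. Hence there are $\delta\in A^*$ and an
id\`ele $(\lambda_v)$ of $k$ such that
$$
\delta\in\lambda_v(x_v-\theta z_v)\,(A\otimes_kk_v)^{*2}
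\quad\text{for all }v.
$$
Since $\cO_S$ is principal, we can multiply $\delta$ by an element of
$k^*$ so that $\lambda_v$ is a unit for all $v\notin S$. Since the $R_i$
are principal, we can then multiply $\delta$ by a square so that it
generates a square free ideal $\gD$. By the second paragraph, $\gD$
satisfies (a) and has norm $\mathfrak r(d)$. If $\gP\mid\gD$ lies over
$v$, then $x_v\equiv\theta(\gP)z_v$ modulo $v$. So (\ref{symbols}) holds
with $s_\gP$ equal to the quadratic residue symbol of $\lambda_vz_v$ at
$v$. $\Box$
\medskip

Let $L$ be the splitting field of $B$. For a non-empty set
$I\subset\{1,\ldots,r\}$ let $B_I\subset B(\ov k)$ be the union of the
Galois orbits corresponding to the $K_i$ with $i\in I$. Suppose that
$\sigma\in\Gal(L/k)$ has $a$ fixed points on $B_I$, and $c$ cycles on
$B_I$ including the fixed points. Define
$$
\rho_I(\sigma)=
\begin{cases}
a\,2^{1-c}&\text{if $\sigma$ has a cycle of odd length on }
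B(\ov k)\setminus B_I,\\
a\,2^{2-c}&\text{otherwise.}
\end{cases}
$$
Let $\beta$ be the largest of the averages $\ov\rho_I$ over the sets $I$
with $|B_I|\ge3$.

\begin{lemma}\label{beta}
We have $\beta\le\alpha-\frac1{4[L:k]}$.
\end{lemma}

\noindent{\em Proof.} Let $b=|B_I|\ge3$. The function $\rho_I$ is
supported on the elements which have a fixed point on $B(\ov k)$, and
their proportion is $\alpha$. So it is enough to show that $\rho_I\le1$
and $\rho_I(1)\le3/4$.

In the first case of the definition $\rho_I(\sigma)\le a2^{1-a}\le1$. The
same bound holds in the second case if $c>a$. If $c=a$ in the second case,
then $a=b$. Here $b$ is even, because $n$ is even and all cycles outside
$B_I$ have even length. So $b\ge4$ and $\rho_I(\sigma)=b2^{2-b}\le1$.

If $B_I\ne B(\ov k)$, then $\rho_I(1)=b2^{1-b}\le3/4$. Otherwise
$\rho_I(1)=n2^{2-n}\le3/8$, since $n\ge6$. $\Box$
\medskip

Fix $\epsilon\in[0,1)$ and put $y_*=\exp((\log T)^{1-\epsilon})$. Call
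$\gD$ {\em balanced} if for every $i$ with $n_i=2$ there is $j\ne i$ such
that $\gD_j$ has a prime factor of norm greater than $y_*$. This condition
is empty when $B$ has no point of degree $2$.

\begin{proposition}\label{sieve}
The number of balanced admissible $\gD$ with $\N\gD\le T$ is
$$
\ll T(\log T)^{\beta+2\epsilon-1}(\log\log T)^{O(1)}.
$$
\end{proposition}

Systems of quadratic symbols such as (\ref{symbols}) are usually counted
by character sums, following Heath-Brown \cite{HB}. As only an upper bound
is needed, we instead separate the small prime factors from the large
ones, in the spirit of Shiu \cite{Shiu}.
\medskip

\noindent{\em Proof.} Put $\Lambda=\log\log T$ and $\eta=\Lambda^{-2}$.
Let $\kappa\in(0,1]$ be such that Lemma \ref{bt} holds for every $R_i$,
and put $\kappa'=\kappa/2n$. By a {\em scale} we mean a number
$y=2^{2^l}\le T^2$ with $l\ge0$ an integer. There are $O(\Lambda)$ scales.

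\smallskip
{\em Step 1. Negligible ideals.} For $1\le U\le T$ there are
$O(U(\log T)^{r-1})$ tuples of ideals of total norm at most $U$. So we may
discard the $\gD$ with $\N\gD\le T^{1/2}$.

We also discard $\gD$ if, for some scale $y$, the product $\mathfrak s$ of
its prime factors of norm at most $y^\eta$ has
$\N\mathfrak s>y^{\kappa'}$. For such an ideal
$1\le e^{-\kappa'/\eta}(\N\mathfrak s)^{1/(\eta\log y)}$. Hence the number
of $\gD$ discarded at the scale $y$ is
$$
\ll T(\log T)^{r-1}e^{-\kappa'/\eta}
\prod_{\N\gP\le y^\eta}\Big(1+\frac{e}{\N\gP}\Big)
\ll T(\log T)^{4r}e^{-\kappa'\Lambda^2}.
$$
In all we have discarded $O(T/\log T)$ ideals.

\smallskip
{\em Step 2. The largest prime factors.} If $\gD_i\ne(1)$, write
$\gD_i=\ga_i\gq_i$, where $\gq_i$ is a prime factor of largest norm. Let
$y_i$ be the scale with $y_i^{1/2}<\N\gq_i\le y_i$. If $\gD_i=(1)$, put
$\ga_i=\gq_i=(1)$ and $y_i=1$. There are $O(\Lambda^r)$ choices of
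$(y_1,\ldots,y_r)$, so we may fix one. Renumber the fields so that
$y_1\le\ldots\le y_r$, and put $y_0=1$.

Let $y$ be the scale with $T^{1/2}<y\le T$. If $y_r\le y^\eta$, then Step
1 gives $\N\gD\le y^{\kappa'}\le T^{1/2}$, which has been excluded. Thus
\begin{equation}\label{top}
\log y_r\ge\tfrac12\,\eta\log T.
\end{equation}

\smallskip
{\em Step 3. The conditions on $\gq_j$.} Fix $\ga=(\ga_1,\ldots,\ga_r)$
coming from one of the remaining $\gD$. Let $\gP$ be a prime of degree $1$
over $\gp$. The degrees of the other primes over $\gp$ add up to the odd
number $n-1$. So we can choose once and for all a prime $\gP^*\ne\gP$ of
odd degree over $\gp$, belonging to a field $K_j$ with $j$ as small as
possible. If $\gP\mid\ga$, we use $\gP^*$ to eliminate $s_\gP$ from
(\ref{symbols}). For each $\gQ\ne\gP,\gP^*$ over $\gp$ this gives
\begin{equation}\label{pair}
\Big(\frac{\delta}{\gQ}\Big)\Big(\frac{\delta}{\gP^*}\Big)^{\deg\gQ}
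=s(\gP,\gQ),
\end{equation}
where the sign on the right does not depend on $\delta$.

We {\em retain} the pair $(\gP,\gQ)$ at stage $j$ if $\gQ$ is a prime of
$K_j$ and $\N\gp\le y_j^\eta$. Let $t_j$ be the number of pairs with
$\gP\mid\ga$ retained at stage $j$. The corresponding conditions
(\ref{pair}) involve only $\delta_1,\ldots,\delta_j$. Indeed, if
$\deg\gQ$ is odd, then $\gP^*$ belongs to one of $K_1,\ldots,K_j$.

Let $\gm_j$ be the product of the primes of $K_j$ which do not divide
$\ga$ and which lie over a prime $\gp\mid N_{A/k}(\ga)$ with
$\N\gp\le y_j^\eta$. By (a) it is prime to $\gD_j$, and by Step 1
$$
\N\gm_j\le y_j^{n\kappa'}=(y_j^{1/2})^{\kappa}.
$$
Write $\delta_j=a_j\pi_j$, where $a_j$ is a fixed generator of $\ga_j$ and
$\pi_j$ generates $\gq_j$. Suppose that $\delta_1,\ldots,\delta_{j-1}$ are
given up to squares of units. The $t_j$ conditions of stage $j$ then
prescribe the values at $\pi_j$ of $t_j$ quadratic characters of
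$(R_j/\gm_j)^*$. These characters are independent, since each involves a
prime $\gQ$ which occurs in none of the others. By Lemma \ref{bt}, for
$Q\ge y_j^{1/2}>1$ the number of possible $\gq_j$ of norm at most $Q$ is
\begin{equation}\label{one}
\ll 2^{-t_j}\,Q/\log Q.
\end{equation}
For each $\gq_j$ there are $O(1)$ possibilities for $\delta_j$ up to
squares of units.

We choose $\gq_1,\ldots,\gq_r$ in this order. At the last stage
$\N\gq_r\le Q$, where $Q=T/(\N\ga\,\N\gq_1\cdots\N\gq_{r-1})$. There is no
choice unless $Q>y_r^{1/2}$, and then there are $O(2^{-t_r}Q/\log y_r)$
choices. For $j<r$, partial summation in (\ref{one}) over the range
$(y_j^{1/2},y_j]$ shows that the sum of $1/\N\gq_j$ over the possible
$\gq_j$ is $O(2^{-t_j})$. This is also true when $y_j=1$, as then $t_j=0$.
Using (\ref{top}), we find that the number of $\gD$ with the given $\ga$
is
\begin{equation}\label{fixeda}
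\ll\frac{T}{\eta\log T}\cdot\frac{2^{-(t_1+\ldots+t_r)}}{\N\ga}.
\end{equation}

\smallskip
{\em Step 4. Summation over $\ga$.} Let $t(\gP)$ be the number of primes
$\gQ$ such that $(\gP,\gQ)$ is retained at some stage. It depends only on
$\gP$ and on the $y_j$, and $\sum t_j=\sum_{\gP\mid\ga}t(\gP)$. Put
$$
W(\gp)=\sum_\gP2^{-t(\gP)},
$$
where $\gP$ ranges over the primes of degree $1$ over $\gp$ in the fields
$K_i$ with $y_i\ge\N\gp$. By (a), the sum of (\ref{fixeda}) over all $\ga$
is
\begin{equation}\label{euler}
\ll\frac{T}{\eta\log T}
\exp\Big(\sum_{\gp\notin S,\ \N\gp\le y_r}\frac{W(\gp)}{\N\gp}\Big).
\end{equation}
We always have $W(\gp)\le n$. So the primes with
$y_j^\eta<\N\gp\le y_j$ for some $j$ contribute $O(\log\Lambda)$ to the
sum in (\ref{euler}).

Any other prime in this sum satisfies $y_{j-1}<\N\gp\le y_j^\eta$ for some
$j$. Put $I=\{j,\ldots,r\}$. Suppose that the fields $K_i$, $i\in I$, have
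altogether $c$ primes over $\gp$, of which $a$ have degree $1$. The sum
defining $W(\gp)$ has $a$ terms. If a field with index outside $I$ has a
prime of odd degree over $\gp$, then $\gP^*$ is such a prime and
$t(\gP)=c-1$. Otherwise $t(\gP)=c-2$. Therefore $W(\gp)=\rho_I(\Fr_\gp)$.

These ranges are disjoint and contained in $(1,T^2]$. By (\ref{mertens}),
those with $|B_I|\ge3$ contribute at most $\beta\Lambda+O(1)$ in total.
The only other possibility is $I=\{r\}$ and $n_r=2$. Then $W(\gp)\le2$,
and $y_{r-1}>y_*$ because $\gD$ is balanced. This range contributes at
most $2\epsilon\Lambda+O(1)$. Hence (\ref{euler}) is
$\ll T(\log T)^{\beta+2\epsilon-1}\Lambda^{O(1)}$. $\Box$

\begin{corollary}\label{explicit}
If $B$ has no point of degree at most $2$, then
$$
N_{\Br}(T)\ll T(\log T)^{\beta-1}(\log\log T)^{O(1)}.
$$
\end{corollary}

\noindent{\em Proof.} Every $\gD$ is balanced. Apply Lemma \ref{descent}
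and Proposition \ref{sieve} with $\epsilon=0$. $\Box$
\medskip

\noindent{\em Proof of the Main Theorem when $Y$ has genus zero.} By Lemma
\ref{beta} we can choose $\epsilon>0$ with $\beta+2\epsilon<\alpha$. To
each $d$ counted by $N_{\Br}(T)$ attach an admissible $\gD$ as in Lemma
\ref{descent}. Proposition \ref{sieve} gives the required bound for the
number of $d$ for which $\gD$ is balanced.

If $\gD$ is not balanced, then there is $i$ with $n_i=2$ such that all
prime factors of $\mathfrak r(d)$ of norm greater than $y_*$ split in
$K_i$. The other prime factors are in $\Sigma$. By Lemma \ref{count} $(i)$
and (\ref{mertens}), the number of these $d$ is
$$
\ll T(\log T)^{(1-\epsilon)\alpha+\epsilon/2-1}.
$$
It remains to check that $\alpha>1/2$ in this situation. Every element of
the index $2$ subgroup $\Gal(L/K_i)$ fixes a point of $B(\ov k)$. If
$\alpha=1/2$, then no other element does. The stabilizer of every point is
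then contained in $\Gal(L/K_i)$, so $K_i$ embeds into every $K_j$. This
means that $(X,\om)$ is exceptional, contrary to the hypothesis. Together
with Proposition \ref{els} this completes the proof. $\Box$

\section{{\bfseries Twisted forms of Shimura curves and modular curves}}
\label{shimura}

Let $X_D$ be the Shimura curve over $\Q$ attached to the indefinite
quaternion algebra of reduced discriminant $D>1$. For a divisor $m>1$ of
$D$ let $X_D^{(m)}$ be its quotient by the Atkin--Lehner involution
$\om_m$. We identify $\Q^*/\Q^{*2}$ with the set of square free integers,
so that $H(d)=|d|$.

\begin{theorem}\label{sh}
Assume that $\om_m$ has fixed points, that $X_D^{(m)}$ has positive genus,
and that some twist of $X_D$ by $\om_m$ is everywhere locally soluble.
These conditions hold when $m=D>546$. Then there are $\alpha,\gamma>0$
such that the number of square free $d$ with $|d|\le T$ and
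${}^dX_D(\A_\Q)\ne\emptyset$ is $\asymp T(\log T)^{\alpha-1}$, and all but
a proportion $O((\log T)^{-\gamma})$ of them satisfy
${}^dX_D(\A_\Q)^{\Br}=\emptyset$.
\end{theorem}

\noindent{\em Proof.} By the Hurwitz formula $X_D$ has genus at least $2$.
It has no real points \cite{Sh75}, so no fixed point of $\om_m$ is
rational. Hence the Main Theorem applies. The involution $\om_D$ always
has fixed points \cite{Ogg1}. For $D>546$ the curve $X_D^{(D)}$ has genus
at least $2$, and $X_D$ has everywhere locally soluble twists by $\om_D$,
see \cite{CS}. $\Box$
\medskip

These twists are not expected to be accessible through quotients of rank
zero. Indeed, let $m=D$ be odd, and let ${}^dX_D$ be everywhere locally
soluble with $(d,D)=1$. Then $d<0$ by \cite{Sh75}, and all prime factors
of $D$ are inert in $\Q(\sqrt d)$ by \cite{JoLi}. The Jacobian of
${}^dX_D$ is made up of the newforms of level $D$ with $\om_D=1$ and the
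twists by $d$ of those with $\om_D=-1$. The former have root number $-1$.
So do the latter, since twisting by $d$ changes the sign. The conjecture
of Birch and Swinnerton-Dyer thus predicts that every simple factor has
positive rank.

\begin{corollary}
Let $M>163$. Then $100\%$ of the everywhere locally soluble twists of
$X_0(M)$ by the Fricke involution are counter-examples to the Hasse
principle over $\Q$ explained by the Manin obstruction.
\end{corollary}

\noindent{\em Proof.} The quotient has positive genus \cite{Ogg0}. The
involution has fixed points. They are CM-points of discriminant $-4M$ or
$-M$, and are not rational because these orders have class number greater
than $1$. The trivial twist has a rational cusp. $\Box$
\medskip

\noindent{\bf Numerical example.} The curve $X_{26}$ has genus $2$, and
$\om_{26}$ is its hyperelliptic involution \cite{Ogg1}. The quotient has
an adelic point (\cite{RSY}, Thm.~3.1). Hence it is $\mathbb P^1_\Q$, and
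some twist has a rational point. The six fixed points are the CM-points of
discriminant $-104$. The class group of this discriminant is cyclic of
order $6$, and acts simply transitively on them \cite{Sh67}. So Galois
acts on $B(\ov\Q)$ as the dihedral group of order $12$ acts on the
vertices of a hexagon.

The elements with fixed points are the identity, for which $a=c=6$, and
three reflections, for which $a=2$ and $c=4$. Therefore
$$
\alpha=\frac13,\qquad
\beta=\frac1{12}\Big(\frac38+\frac32\Big)=\frac5{32}.
$$
The number of everywhere locally soluble twists ${}^dX_{26}$ with
$|d|\le T$ has order $T/(\log T)^{2/3}$. By Corollary \ref{explicit}, at
most $T(\log\log T)^{O(1)}/(\log T)^{27/32}$ of them escape the Manin
obstruction.

\medskip

\noindent{\it Remark.} In the exceptional case $\alpha=1/2$, while the
average of $\rho_I$ for a pair of conjugate Weierstrass points is at least
$1/2$. The conditions (\ref{symbols}) then yield no saving in our
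argument. We do not know whether the Main Theorem holds for these curves.

\end{document}
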